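\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\Sp{\mathbb{S}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\de{\delta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\ka{\kappa}
\def\ze{\zeta}
\def\vp{\varphi}
\def\vr{\varrho}
\def\vt{\vartheta}

\begin{document}

\title[Traveling Waves in the Half-Space]{Existence, Uniqueness and Attractivity of Traveling Waves of Ignition and Bistable Type in the Half-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
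This paper concerns ignition and bistable reaction-diffusion equations in a half-space of $\R^N$ with absorbing boundary. We first show that, under the Dirichlet condition, there is exactly one traveling wave up to translation for each speed $c\geq c_*$, where $c_*$ is the speed of the planar front. The waves with $c>c_*$ were predicted by Berestycki and Graham. Next, under the Dirichlet condition or any Robin condition, we locate the front of every invading solution with compactly supported initial data. Along the boundary it lags behind $c_*t$ by $\frac{N+1}{c_*}\ln t$, compared with $\frac{N-1}{c_*}\ln t$ in the whole space. Finally, we prove that these solutions converge to the slowest wave, uniformly in the half-space. Under a Robin condition this last result requires a hypothesis on steady states, which holds for all ignition reactions and for the bistable cubic.
\end{abstract}

\maketitle

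\tableofcontents

\section{Introduction}\label{sec-intro}

Let $N\geq2$ and $\HH=\{X=(x,y)\,|\,x\in\R^{N-1},\,y>0\}$. We consider the problem
\begin{equation}\label{main-eqn}
\begin{cases}
u_t=\Delta u+f(u)&\text{in }\HH,\\
\cB u:=u-\vr u_y=0&\text{on }\partial\HH,
\end{cases}
\end{equation}
where $f$ is of ignition or bistable type and $\vr\geq0$. The boundary condition is of Dirichlet type if $\vr=0$ and of Robin type if $\vr>0$. The problem describes a flame next to a cold wall, or a population with an Allee effect next to a hostile region.

Front propagation without a boundary is well understood. There are a unique speed $c_*>0$ and a decreasing profile $U$, unique up to translation, such that
\begin{equation*}
U''+c_*U'+f(U)=0,\quad U(-\infty)=1,\quad U(\infty)=0,
\end{equation*}
and large compactly supported initial data spread with speed $c_*$ (see \cite{ArWe78,FiMc77,Ka62}). Uchiyama proved in \cite{Uc85} that the front in $\R^N$ is located at $|X|=c_*t-\frac{N-1}{c_*}\ln t+O(1)$. In the bistable case, Roquejoffre and Roussier-Michon proved in \cite{RoRo21} that the solution converges to $U$ in this frame, with a shift depending on the direction. In the plane there are also conical fronts of every speed $c>c_*$ (see \cite{BoHa99,HMR05,NiTa05}).

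The study of \eqref{main-eqn} for these reactions is due to H. Berestycki and Graham (see \cite{BeGr22}). We adopt their assumptions.
\begin{itemize}
\item[\rm(H1)] {\it $f$ is continuous and piecewise $C^1$ on $[0,1]$, $f(0)=f(1)=0$, $f'(1^-)<0$, $\int_0^1f>0$, and $f>0$ on $(\theta,1)$ for some $\theta\in(0,1)$.}
\item[\rm(H2)] {\it Either $f=0$ on $[0,\theta]$ and $f'(\theta^+)>0$ (ignition type), or $f<0$ on $(0,\theta)$ and $f'(0^+)<0$ (bistable type).}
\end{itemize}
Let $\vp$ be the solution of $\vp''+f(\vp)=0$ on $[0,\infty)$ with $\vp(0)=0$ and $\vp(\infty)=1$. It satisfies $\vp'=(2\int_\vp^1f)^{1/2}>0$. Some of our results also use the following assumption.
\begin{itemize}
\item[\rm(H3)] {\it The equation $\vp(d)=\vr\vp'(d)$ has exactly one root $d\geq0$, and this root is simple.}
\end{itemize}
We then write $\vp_\vr=\vp(\cdot+d)$, which is a steady state of \eqref{main-eqn}. Assumption (H3) is automatic if $\vr=0$. Differentiating $\vp/\vp'$, we see that it holds for all $\vr$ provided $sf(s)+2\int_s^1f>0$ on $(0,1)$. This covers all ignition reactions. It also covers $f(s)=s(1-s)(s-\theta)$ with $\theta<\frac12$, for which the last expression exceeds $\frac12s^3(1-s)$.

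\begin{defn}[\cite{BeGr22}]\label{def-wave}
A \textit{traveling wave} of speed $c>0$ is a function $\Phi:\R\times[0,\infty)\to[0,1]$ such that $\Phi(x-ct,y)$ solves \eqref{main-eqn} with $N=2$, and
\begin{equation*}
\Phi(-\infty,y)=\vp_\vr(y),\quad\Phi(\infty,y)=0\quad\text{locally uniformly in }y\geq0.
\end{equation*}
\end{defn}

For any $N$ and any unit vector $e\in\R^{N-1}$, the function $\Phi(e\cdot x-ct,y)$ then solves \eqref{main-eqn}. We use the following results from \cite{BeGr22}.

\begin{prop}[\cite{BeGr22}]\label{prop-BG}
Assume {\rm(H1)}, {\rm(H2)} and $\vr=0$.
\begin{itemize}
\item[\rm(i)] For each $\theta'\in(\theta,1)$ there is $R_0>0$ with the following property. If $\theta'\mathbf 1_B\leq u(0,\cdot)\leq1$ for a ball $B\subset\HH$ of radius $R_0$, then $u(t,\cdot)\to\vp$ locally uniformly as $t\to\infty$.
\item[\rm(ii)] There is a traveling wave of speed $c_*$, and there is none of smaller speed.
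\end{itemize}
\end{prop}

It is also proven in \cite{BeGr22} that compactly supported initial data as in (i) spread with asymptotic speed $c_*$, and the same results are obtained for ignition reactions with $\vr>0$. The existence of faster, conical waves is stated there as an expectation, and the large time behavior for bistable $f$ and $\vr>0$ as an open question. J. Berestycki, Graham, Kim and Mallein single out in \cite{BGKM23} two further questions left by \cite{BeGr22}: whether the waves are unique, and whether solutions converge to them. They answer the first one for the KPP reactions associated with branching Brownian motion. There the slowest wave is unique, whereas each larger speed has infinitely many waves.

Our aim is to answer these questions for ignition and bistable reactions. For $c\geq c_*$, define $\vt\in[0,\frac\pi2)$ by $\cos\vt=c_*/c$, and set
\begin{equation*}
h_c(y)=\begin{cases}\frac{2}{c_*}\ln(1+y),&c=c_*,\\ y\sin\vt,&c>c_*.\end{cases}
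\end{equation*}
We fix $U$ by $U(0)=\theta$, and call a traveling wave $\Phi$ of speed $c$ \textit{normalized} if
\begin{equation}\label{normalization}
\lim_{y\to\infty}\sup_{x\in\R}\big|\Phi(x,y)-U(x\cos\vt-h_c(y))\big|=0.
\end{equation}
We first classify the traveling waves of the Dirichlet problem.

\begin{thm}\label{thm-waves}
Assume {\rm(H1)}, {\rm(H2)} and $\vr=0$. For every $c\geq c_*$ there is a normalized traveling wave $\Phi_c$ of speed $c$, and every traveling wave of speed $c$ is a translate of $\Phi_c$ in $x$. Moreover, $\Phi_c$ is decreasing in $x$ and increasing in $y$.
\end{thm}

The uniqueness holds in the full class of Definition \ref{def-wave}, so neither monotonicity nor any behavior as $y\to\infty$ is assumed. Unlike in the KPP case, it holds at every speed. The logarithmic level sets of $\Phi_{c_*}$ have a counterpart in \cite{BGKM23}.

Next, we turn to the Cauchy problem. A solution $u$ of \eqref{main-eqn} is called \textit{invading} if $u(0,\cdot)$ has compact support and values in $[0,1]$, and $\liminf_{t\to\infty}u(t,\cdot)\geq\vp$ locally uniformly. By comparison, compactly supported data as in Proposition \ref{prop-BG}(i) give invading solutions for every $\vr\geq0$. Let $\Sp_+=\{\om\in\R^N\,|\,|\om|=1,\,\om_N\geq0\}$ and
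\begin{equation*}
\xi(t)=c_*t-\frac{N+1}{c_*}\ln t,\qquad \ze_*(t,X)=|X|-\xi(t)-\frac2{c_*}\ln(1+y).
\end{equation*}

\begin{thm}\label{thm-location}
Assume {\rm(H1)} and {\rm(H2)}. Let $\vr\geq0$ and let $u$ be an invading solution.
\begin{itemize}
\item[\rm(i)] Uniformly in $t\geq1$ and $X\in\HH$, we have $u\to0$ as $\ze_*\to\infty$, and $\liminf(u-\vp(y))\geq0$ as $\ze_*\to-\infty$.
\item[\rm(ii)] There is a continuous function $\si_\infty:\Sp_+\to\R$ such that
\begin{equation*}
\lim_{D\to\infty}\,\sup_{t\geq1,\;y\geq D}\Big|u(t,X)-U\Big(\ze_*(t,X)-\si_\infty\Big(\frac X{|X|}\Big)\Big)\Big|=0.
\end{equation*}
\end{itemize}
\end{thm}

Thus, at height $y\asymp t^b$ with $0\leq b\leq1$, the front lags behind $c_*t$ by $\frac{N+1-2b}{c_*}\ln t+O(1)$. The position was previously known up to $o(t)$, and the bistable Robin problem was not covered. Finally, we identify the profile up to the boundary.

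\begin{thm}\label{thm-convergence}
Let $\vr\geq0$ and assume {\rm(H1)}--{\rm(H3)}. There is exactly one normalized traveling wave $\Phi_{c_*}$ of speed $c_*$, and every traveling wave of speed $c_*$ which is nondecreasing in $y$ is a translate of it. Every invading solution satisfies
\begin{equation}\label{convergence}
\lim_{t\to\infty}\sup_{X\in\HH}\Big|u(t,X)-\Phi_{c_*}\Big(|X|-c_*t+\frac{N+1}{c_*}\ln t-\si_\infty\Big(\frac X{|X|}\Big),\,y\Big)\Big|=0,
\end{equation}
where $\si_\infty$ is given by Theorem \ref{thm-location}.
\end{thm}

For $\vr>0$ we do not treat the speeds $c>c_*$, nor do we identify the profile near the boundary when (H3) fails.

The proofs rest on super- and sub-solutions of the kind introduced by Fife and McLeod \cite{FiMc77}. Since ignition reactions are degenerate at $0$, the correction term carries an exponential weight, as in the works of Mellet, Nolen, Roquejoffre and Ryzhik \cite{MNRR09} and of Shen and Shen \cite{ShSh14}. As in \cite{MaNa11,NiTa05}, the phase is divided by the length of its gradient, and as in \cite{MaNa11,RoRo09}, its equation is linearized by the Cole--Hopf transform. The plan of trapping a solution, applying a Liouville theorem and restarting at a late time also appears in \cite{MaNa11,RoRo21}.

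The boundary causes two difficulties. First, the solution is not close to any planar front near $\partial\HH$. We therefore stop our sub-solutions at a finite height and tilt them there. The tilted part moves more slowly than a free front, and this forces the required boundary inequality (see Lemma \ref{lem-tilted}). Second, the shift has to be determined on all the scales $1\ll y\lesssim t$. We achieve this with the heat flow on the sphere $\Sp^{N+1}$. The two added dimensions come from Doob's transform of Brownian motion killed on $\partial\HH$, which also plays a role in \cite{BGKM23}.

The material is arranged in the following way. Section \ref{sec-prelim} contains a spreading estimate and a maximum principle. In Section \ref{sec-barriers}, we construct super- and sub-solutions. In Section \ref{sec-liouville}, we prove the uniqueness of entire solutions with prescribed behavior far from the boundary. Section \ref{sec-properties} gives a priori properties of arbitrary traveling waves, and Section \ref{sec-waves} proves Theorem \ref{thm-waves}. Theorems \ref{thm-location} and \ref{thm-convergence} are proven in Section \ref{sec-cauchy}.

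\section{Spreading Estimate and Maximum Principle}\label{sec-prelim}

In this section, we collect some basic tools. From now on, (H1) and (H2) are in force and all solutions take values in $[0,1]$. We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\cN u=u_t-\Delta u-f(u)$. The \textit{height} of a point is its $y$-coordinate. Limits of translates of solutions are taken along subsequences. By parabolic estimates, they hold in $C^1_{\rm loc}$ up to the boundary.

We extend $f$ affinely outside $[0,1]$ with slopes $f'(0^+)$ and $f'(1^-)$, and denote its Lipschitz constant by $\Lambda$. Fix $\beta>0$ and $0<\de_0\leq\frac14\min\{\theta,1-\theta\}$ such that
\begin{equation}\label{f-ends}
f\text{ is nonincreasing on }(-\infty,2\de_0]\quad\text{and}\quad f'\leq-\beta\text{ on }[1-2\de_0,\infty).
\end{equation}
Let $R_0$ be the radius in Proposition \ref{prop-BG}(i) for $\theta'=1-2\de_0$. By standard phase plane analysis, $1-\vp$ decays exponentially, and there is $\ga>0$ such that
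\begin{equation}\label{U-bounds}
|U''|\leq C|U'|,\quad|U'|\leq CU,\quad|U'(z)|\leq Ce^{-\ga|z|}.
\end{equation}
For any smooth function $z(t,X)$ we have
\begin{equation}\label{NU}
\cN U(z)=U'(z)(z_t-\Delta z+c_*)+U''(z)(1-|\nabla z|^2).
\end{equation}

The following Liouville theorem of Berestycki and Hamel applies because of \eqref{f-ends}.

\begin{lem}[{\cite[Theorem 3.1]{BeHa07}}]\label{lem-BH}
Let $v$ solve $\cN v=0$ in $\R\times\R^N$ and let $\om$ be a unit vector. Suppose that $v\to1$ as $\om\cdot X-c_*t\to-\infty$ and $v\to0$ as $\om\cdot X-c_*t\to\infty$, uniformly. Then $v=U(\om\cdot X-c_*t-s)$ for some $s\in\R$.
\end{lem}

\begin{lem}\label{lem-entire}
Let $v$ be a solution of \eqref{main-eqn} defined for all $t\in\R$.
\begin{itemize}
\item[\rm(i)] If $v\geq1-2\de_0$ on $\R\times\{y\geq R\}$ for some $R$, then $v\geq\vp$.
\item[\rm(ii)] Assume {\rm(H3)}. Then $v\leq\vp_\vr$. If also $v\geq\vp$, then $v=\vp_\vr$.
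\end{itemize}
\end{lem}
\begin{proof}
(i) Compare $v$ with a solution of the Dirichlet problem started at time $-n$, use Proposition \ref{prop-BG}(i), and let $n\to\infty$.

(ii) The solutions of \eqref{main-eqn} with initial data $\vp$ and $1$ are monotone in $t$. They converge to steady states which depend only on $y$ and lie between $\vp$ and $1$. Such a steady state tends to $1$ and is not constant, so it is a translate of $\vp$. By (H3), it equals $\vp_\vr$. We conclude by comparison from time $-n$.
\end{proof}

The next lemma uses moving sub-solutions in the manner of \cite{ArWe78}.

\begin{lem}\label{lem-spreading}
For $c_1\in(0,c_*)$ and $\ka>0$ there is $R_1=R_1(c_1,\ka)$ with the following property. Let $u$ solve \eqref{main-eqn} with $u(t_1,\cdot)\geq1-2\de_0$ on a ball $B(P_1,R_0)\subset\HH$. If $P_2$ has height at least $R_1$ and $|P_2-P_1|\leq c_1(t_2-t_1)-R_1$, then $u(t_2,P_2)\geq1-\ka$.
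\end{lem}
\begin{proof}
We may assume that $\ka$ is small. Let $\underline u=U(z)-\frac\ka2$, where $z=\langle X-P(t)\rangle-\ell$, $|\dot P|\leq c_1$ and $\ell$ is large. By \eqref{U-bounds} and \eqref{NU},
\begin{equation*}
\cN\underline u\leq|U'(z)|\Big(c_1-c_*+\frac C{\langle X-P\rangle}\Big)+\Big[f(U(z))-f\Big(U(z)-\frac\ka2\Big)\Big].
\end{equation*}
For $z\geq-\frac\ell2$, the first term is at most $-\frac12(c_*-c_1)|U'(z)|$. The second is at most $\Lambda\ka$, and is nonpositive unless $\de_0\leq U(z)\leq1-\de_0$. For $z\leq-\frac\ell2$, the first term is $O(e^{-\ga\ell/2})$ and the second is at most $-\frac12\beta\ka$. Hence $\cN\underline u\leq0$. Also, $\underline u\geq1-\ka$ at $P(t)$, and $\underline u<0$ outside $B(P(t),\ell')$ for some $\ell'$.

We apply Proposition \ref{prop-BG}(i) in the half-space $\{y>y_0\}$ tangent to $B(P_1,R_0)$. This gives $d\geq\ell'$ and $T>0$, independent of $u$ and $P_1$, such that $u(t_1+T,\cdot)\geq1-\frac\ka2$ on $B(P_1+(0,d),\ell')$. Set $R_1=\ell'+d+c_1T$, and let $P(t)$ move from $P_1+(0,d)$ to $P_2$ with constant velocity during $[t_1+T,t_2]$. The comparison principle gives $\underline u\leq u$, and the lemma follows.
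\end{proof}

Under (H3), let $b_\ka(y)$ be the supremum of the difference quotients of $f$ on the interval $[\vp_\vr(y)-\ka,\vp_\vr(y)+\ka]$.

\begin{lem}\label{lem-mp}
Let $b=0$, or assume {\rm(H3)} and let $b=b_{\ka_0}$ with $\ka_0>0$ sufficiently small. Let $w$ be continuous and bounded above on $\R\times\overline\HH$. Suppose that on the set $\{w>0\}$ it satisfies $w_t\leq\Delta w+b(y)w$ in the interior and $\cB w\leq0$ on the boundary. Then $w\leq0$.
\end{lem}
\begin{proof}
We first find a Lipschitz function $\psi(y)$, bounded between two positive constants, such that $\cB\psi>0$ and $\psi''+b\psi\leq0$ in the sense of distributions. If $b=0$, take $\psi=1$. Otherwise, $\psi_0=\vp_\vr'$ is a positive solution of $\psi''+f'(\vp_\vr)\psi=0$, and $\cB\psi_0>0$ by (H3). For small $\ep>0$, the function $\psi_1=\psi_0(1+\ep\int_0^y\psi_0^{-2})$ has the same properties and tends to infinity. Choose $D$ with $\psi_1'(D)>0$ and $\vp_\vr(D)\geq1-\de_0$. Let $\psi$ solve $\psi''+b_\ka\psi=0$ on $[0,D]$ with the Cauchy data of $\psi_1$ at $0$. As $\ka\to0$, we have $b_\ka\to f'(\vp_\vr)$ boundedly and almost everywhere, so $\psi\to\psi_1$ in $C^1([0,D])$. Thus $\psi>0$ and $\psi'(D)>0$ for small $\ka=\ka_0\leq\de_0$. Since $b_{\ka_0}\leq0$ on $[D,\infty)$, we may extend $\psi$ by the constant $\psi(D)$.

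Let $\bar w(t,y)$ solve $\bar w_t=\bar w_{yy}+b\bar w$, $\cB\bar w=0$, $\bar w(0,\cdot)=\psi$. It decreases in $t$ to a steady state $w_\infty$ with $0\leq w_\infty\leq\psi$. If $w_\infty\not\equiv0$, the Wronskian $w_\infty'\psi-w_\infty\psi'$ is nondecreasing and equals $w_\infty'(0)\cB\psi>0$ at $y=0$. Then $w_\infty/\psi$ is unbounded, which is absurd. Hence $w_\infty=0$. By comparison, $w(t,X)\leq C\bar w(n,y)$ for every $n$, so $w\leq0$.
\end{proof}

\section{Super-Solutions and Sub-Solutions}\label{sec-barriers}

In this section, we turn approximate solutions of $\cH\ze=0$, where
\begin{equation*}
\cH\ze=\ze_t-\Delta\ze+c_*|\nabla\ze|,
\end{equation*}
into super- and sub-solutions of \eqref{main-eqn}. Let $\al_0=\min\{\frac{c_*}{16},\frac\ga4\}$. Fix $\al\in(0,\al_0]$ and set $\Ga(z)=(1+e^{\al z})^{-1}$. Fix $Z_0>0$ with $U(Z_0/2)\leq\de_0$ and $U(-Z_0/2)\geq1-\de_0$.

\subsection{A General Construction}

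\begin{lem}\label{lem-barrier}
There are $\nu>0$ and $0<\de\leq\frac14\min\{1,c_*\}$, with $\nu\de\leq\de_0$, such that the following holds for either choice of sign. Let $\ze$, $a$ and $m$ be smooth functions of $(t,X)$ satisfying
\begin{gather}
\begin{gathered}
\ze_t-\Delta\ze\leq-\tfrac{c_*}2,\quad|\nabla\ze|\leq2,\quad\tfrac12\leq a\leq2,\\
0<m\leq\de,\quad|m_t|+|\nabla m|+|\Delta m|\leq\de m,
\end{gathered}\label{B1}\\
\big|a|\nabla\ze|-1\big|+|a_t|+|\nabla a|+|\Delta a|\leq\de m\langle\ze\rangle^2,\qquad\mp\cH\ze\geq m-\de m\langle\ze\rangle^2.\label{B2}
\end{gather}
Then the function
\begin{equation}\label{barrier}
u^\pm=U(a\ze)\pm\nu m\Ga(\ze)
\end{equation}
satisfies $\pm\cN u^\pm>0$. Moreover, $\cB u^+>0$ on $\partial\HH$ if $\vr=0$, or if $|\ze_y|\leq\de$ there.
\end{lem}
\begin{proof}
Let $z=a\ze$. By \eqref{B1} and \eqref{B2},
\begin{equation*}
z_t-\Delta z+c_*=a\cH\ze+O(\de m\langle\ze\rangle^3),\qquad|\nabla z|^2-1=O(\de m\langle\ze\rangle^6).
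\end{equation*}
Since $|z|\geq\frac12|\ze|$ and $\al\leq\frac\ga4$, we have $|U'(z)|\langle\ze\rangle^6\leq C\Ga(\ze)$. Hence \eqref{NU} gives
\begin{equation*}
\pm\cN U(z)\geq\tfrac12m|U'(z)|-C\de m\Ga(\ze).
\end{equation*}
Next, $\Ga'=-\al\Ga(1-\Ga)$ and $|\Ga''|\leq\al|\Ga'|$. As $4\al\leq\frac{c_*}4$, \eqref{B1} yields
\begin{equation*}
(\partial_t-\Delta)(m\Ga(\ze))\geq m\Ga\big(\tfrac14c_*\al(1-\Ga)-C\de\big).
\end{equation*}
Choose $\nu$ with $\Lambda\nu\leq\frac14\min_{|z|\leq2Z_0}|U'(z)|$. Adding the two estimates, we obtain
\begin{equation*}
\frac{\pm\cN u^\pm}{m\Ga}\geq\frac{|U'(z)|}2+\frac{\nu c_*\al}4(1-\Ga)\pm\frac{f(U(z))-f(u^\pm)}{m\Ga}-C\de.
\end{equation*}
If $|\ze|\leq Z_0$, the first and third terms add up to at least $\Lambda\nu$. If $\ze\geq Z_0$, the third term is nonnegative by \eqref{f-ends}, and the second is at least $\frac18\nu c_*\al$. If $\ze\leq-Z_0$, the third term is at least $\beta\nu$. So the right side is positive if $\de$ is small.

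Finally, if $|\ze_y|\leq\de$, then $|u^+_y|\leq C\de u^+$ by \eqref{U-bounds}, \eqref{B1} and \eqref{B2}. It suffices to take $C\de\vr<1$.
\end{proof}

We record some elementary properties of \eqref{barrier}. Let $Z(q)=C_0(1+|\ln q|)$ for $q\in(0,1)$. Here $C_0$ is so large that $|U(a\ze)-\mathbf 1_{\{\ze<0\}}|\leq\frac q2\Ga(\ze)$ whenever $|\ze|\geq Z(q)$ and $\frac12\leq a\leq2$. At points where $\nu m\geq q$, we have
\begin{equation}\label{far}
u^+>1\ \text{ if }\ze\leq-Z(q),\qquad u^-<0\ \text{ if }\ze\geq Z(q).
\end{equation}
Moreover,
\begin{equation}\label{sub-bounds}
u^-\leq1-\tfrac12\nu m\ \text{ everywhere},\qquad u^-\geq1-2\de_0\ \text{ if }\ze\leq-Z_0.
\end{equation}
Distinguishing the cases $|\ze|\leq Z(\nu m)$ and $|\ze|\geq Z(\nu m)$, we also see that $|a-1|Z(\nu m)\leq d$ implies
\begin{equation}\label{remove-a}
u^+\geq U(\ze+d)+\tfrac12\nu m\Ga(\ze),\qquad u^-\leq U(\ze-d)-\tfrac12\nu m\Ga(\ze).
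\end{equation}

\subsection{Traveling Super-Solutions and Sub-Solutions}\label{subsec-traveling}

Let $c\geq c_*$ and $\la=\frac{c_*}2$. If $N=2$ and $\ze=(x-ct)\cos\vt-h(y)$, then
\begin{equation*}
\cH\ze=\cG[h]:=h''+c_*\big(\sqrt{\cos^2\vt+h'^2}-1\big).
\end{equation*}
Let $J$ be smooth and nonincreasing on $\R$, with $J(\eta)=1$ for $\eta\leq0$ and $J(\eta)=\eta^{-5/2}$ for $\eta\geq2$. Let $W^+(\eta)=1+\eta+\sqrt{1+\eta}$ for $\eta\geq0$. Let $W^-$ be smooth on $\R$ with $(W^-)''>0$ and $(W^-)'(\infty)=1$, such that $W^-$ is a multiple of $e^\eta$ for $\eta\leq0$ and $(W^-)''$ is a multiple of $\eta^{-3/2}$ for $\eta\geq1$.

For small $\ep>0$, $\frac1\ep\leq L<Y\leq\infty$ and $0\leq y\leq Y$, put $\eta^+=\ep y$, $\eta^-=\ep(y-L)$ and $E=e^{\ep(y-Y)}$. Thus $E=0$ if $Y=\infty$. Define
\begin{alignat*}{3}
h^\pm&=\frac1\la\ln\frac{W^\pm(\eta^\pm)}\ep\mp\ep E,&\quad m^\pm&=m_0\ep^2(J(\eta^\pm)+\ep E)&\quad&\text{if }c=c_*,\\
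h^\pm&=y\sin\vt\pm\int_{\eta^\pm}^\infty J\mp\ep E,&\quad m^\pm&=m_0\ep(J(\eta^\pm)+\ep E)&\quad&\text{if }c>c_*,
\end{alignat*}
and $a^\pm=(\cos^2\vt+((h^\pm)')^2)^{-1/2}$. For $Y=\infty$, the functions $h^\pm-h_c$ are bounded and tend to $0$ as $y\to\infty$. Since $W^-(\eta)\leq1+\max\{\eta,0\}$, we also have
\begin{equation}\label{h-order}
h^+\geq h_c\ \text{ for }y\geq0,\qquad h^-\leq h_c\ \text{ for }y\geq1/\ep\qquad(Y=\infty).
\end{equation}

\begin{lem}\label{lem-phase}
There are $m_0,C>0$, independent of $\ep$, $L$ and $Y$, such that for small $\ep$ the functions $(h,a,m)=(h^\pm,a^\pm,m^\pm)$ satisfy
\begin{gather*}
\mp\cG[h]\geq m,\qquad|a'|+|a''|+|m'|+|m''|\leq C\ep m,\\
m+|h'-\sin\vt|+|h''|\leq C\ep.
\end{gather*}
\end{lem}
\begin{proof}
The estimates for $m$ follow from $|J'|+|J''|\leq CJ$. Let $n=m/m_0$.

\textbf{Case 1.} $c>c_*$. Here $h'=\sin\vt\mp n$. Hence $\mp\cG[h]=c_*n\sin\vt+O(\ep n)$ and $|a'|+|a''|=O(\ep n)$. We take $m_0=\frac12c_*\sin\vt$.

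\textbf{Case 2.} $c=c_*$. Let $g=W'/W>0$. Then $|g^{(j)}(\eta)|\leq C(1+\max\{\eta,0\})^{-1-j}$ for $j\leq2$, and $\mp W''/W\geq J/C$. Since $h'=\ep g/\la\mp\ep^2E$,
\begin{equation*}
\mp(h''+\la h'^2)=\mp\frac{\ep^2W''}{\la W}+\ep^3(1+2g)E\mp\la\ep^4E^2\geq\frac nC.
\end{equation*}
Moreover, $\cG[h]-h''-\la h'^2=O(h'^4)=O(\ep^2n)$, and
\begin{equation*}
|a'|+|a''|\leq C(|h'h''|+h''^2+|h'h'''|)\leq C(\ep^3J+\ep^4E)=C\ep n.
\end{equation*}
The lemma follows if $m_0$ is small.
\end{proof}

We always take $\ep$ so small that $C\ep\leq\frac\de4$ in Lemma \ref{lem-phase}. Then Lemma \ref{lem-barrier} applies to $a^\pm$, $m^\pm$ and
\begin{equation*}
\ze^\pm_s=(x-ct)\cos\vt-h^\pm(y)-s,\qquad s\in\R.
\end{equation*}
We denote the resulting functions by $u^\pm_s$. Note that $\cB u^+_s>0$ if $\vr=0$ or $c=c_*$.

\subsection{Comparison near the Boundary}\label{subsec-tilted}

Sub-solutions will be used only above a height $R$. We now choose $R$, a time lag $S$, and $L$, all depending on $\ep$ but not on $Y$.

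For $Y=\infty$ and $y\leq L$, the functions $\nu m^-$ and $(h^-)'$ are constants independent of $L$. Call them $q$ and $p_1$. We have $p_1>\sin\vt$, so $p_0:=(\cos^2\vt+p_1^2)^{1/2}>1$. Fix $c_*/p_0<c_2<c_1<c_*$ and let $R_1=R_1(c_1,\frac q4)$. Choose $R\geq\max\{R_1,\frac1\ep\}$ such that $1-\vp(y)\leq\frac q4J(\ep y)$ for $y\geq R$. Choose $S$ such that
\begin{equation}\label{choice-S}
\begin{gathered}
(c_1-c_2)S\geq R_1,\qquad c_2Sp_1/p_0\geq R_0,\\
(c_2p_0-c_*)S\geq Z(q)+Z_0+p_0R_0+1,
\end{gathered}
\end{equation}
and set $L=R+c_*S+R_0$.

Let $u^-$ be any sub-solution given by Lemma \ref{lem-barrier}, in any dimension, with $m\geq m^-$. By \eqref{sub-bounds} and the choice of $R$,
\begin{equation}\label{below-phi}
u^-\leq\vp(y)-\tfrac14\nu m\quad\text{for }y\geq R.
\end{equation}
For a point $P$ of height $R$, we say that $u^-$ is \textit{tilted at $(t,P)$} if there is a unit vector $e\in\R^{N-1}$ such that, with $p=(e\cos\vt,-p_1)$,
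\begin{equation*}
\ze(t-S,X)\leq\max\big\{-Z_0,\ \ze(t,P)+c_*S+p\cdot(X-P)+1\big\}
\end{equation*}
for all $X\in B(P,L-R)$ with $y\geq R$. The functions $u^-_s$ are tilted at every such $(t,P)$, because $h^-(y)-h^-(R)\geq p_1(y-R)$ on $[R,L]$.

\begin{lem}\label{lem-tilted}
Let $u$ solve \eqref{main-eqn} and let $u^-$ be as above.
\begin{itemize}
\item[\rm(i)] If $u^-$ is tilted at $(t,P)$, and $u^-\leq u$ at time $t-S$ for $R\leq y\leq L$, then $u^-(t,P)<u(t,P)$.
\item[\rm(ii)] Suppose that $u^-$ is defined for $t\geq T$, $y\geq R$, and is tilted at every $(t,P)$ with $t\geq T+S$. If $u^-\leq u$ on $\{t=T,\,y\geq R\}$ and on $\{T\leq t\leq T+S,\,y=R\}$, then $u^-\leq u$ on $\{t\geq T,\,y\geq R\}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{far}, we may assume $\ze(t,P)\leq Z(q)$. Let $P_1=P-c_2Sp/p_0$. By \eqref{choice-S}, the ball $B(P_1,R_0)$ lies in $B(P,L-R)\cap\{y\geq R\}$, and $\ze(t-S,\cdot)\leq-Z_0$ on it. Hence $u(t-S,\cdot)\geq1-2\de_0$ on this ball. Lemma \ref{lem-spreading} and \eqref{sub-bounds} give $u(t,P)\geq1-\frac q4>u^-(t,P)$.

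(ii) The comparison principle in $\{y\geq R\}$ gives the inequality for $t\leq T+S$. By (i), it then holds on $\{y=R\}$ for $t\leq T+2S$. We conclude by induction.
\end{proof}

\section{Uniqueness of Normalized Fronts}\label{sec-liouville}

In this section, we assume (H3) and show that an entire solution is determined by its behavior far from the boundary. We use the sliding method of \cite{BeNi91}, in the form adapted to entire solutions (see e.g. \cite{BeHa07,ShSh14}).

Fix $c\geq c_*$ and a unit vector $e\in\R^{N-1}$, and let $\ze_c=(e\cdot x-ct)\cos\vt-h_c(y)$. A solution $v$ of \eqref{main-eqn} defined for all $t\in\R$ is called a \textit{normalized front} if, uniformly,
\begin{gather}
v\to0\ \text{ as }\ze_c\to\infty,\qquad v-\vp_\vr\to0\ \text{ as }\ze_c\to-\infty,\label{N1}\\
v-U(\ze_c)\to0\ \text{ as }y\to\infty.\label{N2}
\end{gather}
If $\Phi$ is a normalized traveling wave, then $\Phi(e\cdot x-ct,y)$ is a normalized front.

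\begin{prop}\label{prop-liouville}
For given $c$ and $e$, there is at most one normalized front. If it exists, it equals $\Phi(e\cdot x-ct,y)$ for a normalized traveling wave $\Phi$, and $\Phi$ is decreasing in $x$ for $y>0$.
\end{prop}
\begin{proof}
Let $v$ and $w$ be normalized fronts, and let $w^\ell=w(\cdot+\ell,\cdot)$ for $\ell>0$. Choose $K$ such that $v\leq2\de_0$ on $\{\ze_c\geq K\}$, and such that $v$ and $w$, hence all $w^\ell$, are within $\ka_0$ of $\vp_\vr$ on $\{\ze_c\leq-K\}$. If $v\leq w^\ell$ on $\{|\ze_c|\leq K\}$, then $v\leq w^\ell$ everywhere. Indeed, we apply Lemma \ref{lem-mp} to $(v-w^\ell)^+\mathbf 1_{\{\ze_c>K\}}$ with $b=0$, and to $(v-w^\ell)^+\mathbf 1_{\{\ze_c<-K\}}$ with $b=b_{\ka_0}$.

Suppose that $v\leq w^\ell$ fails for some $\ell>0$, and let $\ell_*\in(0,\infty]$ be the supremum of such $\ell$. With $w^\infty:=\vp_\vr$, we have $v\leq w^{\ell_*}$, by continuity or by Lemma \ref{lem-entire}(ii). There are $\ell_n\to\ell_*$ and points $(t_n,x_n,y_n)$ in $\{|\ze_c|\leq K\}$ at which $v>w^{\ell_n}$. By \eqref{N2}, the sequence $y_n$ is bounded, and we may assume $y_n\to\bar y$.

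Translate $v$ and $w^{\ell_n}$ by $(t_n,x_n,0)$ and pass to the limit. We obtain solutions $\bar v\leq\bar w$ of \eqref{main-eqn} which agree at $(0,0,\bar y)$. If $\bar y=0$, then also $\bar w_y\leq\bar v_y$ at this point. This follows from the boundary condition if $\vr>0$, and from the mean value theorem if $\vr=0$. The strong maximum principle and Hopf's lemma give $\bar v=\bar w$ for $t\leq0$. This contradicts \eqref{N2}, since $\ell_*>0$.

Thus $v\leq w^\ell$ for all $\ell>0$. It follows that $v\leq w$, and $v=w$ by symmetry. Consequently, $v$ is invariant under all translations in $(t,x)$ which preserve $e\cdot x-ct$, and so it has the stated form. The monotonicity follows from $v\leq v^\ell$ and the strong maximum principle.
\end{proof}

\section{Properties of Traveling Waves}\label{sec-properties}

In this section, we assume (H3) and $N=2$. We let $\Psi$ be an arbitrary traveling wave of speed $c\geq c_*$, so that $\Delta\Psi+c\Psi_x+f(\Psi)=0$. Lemma \ref{lem-mp} will be applied to functions of $(x-ct,y)$.

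\subsection{Monotonicity in the Normal Direction}

We use the method of moving planes (see e.g. \cite{BCN97,BeNi91}).

\begin{lem}\label{lem-monotone}
If $\vr=0$, then $\Psi_y>0$.
\end{lem}
\begin{proof}
Fix $l_1>0$. Choose $x_1$ such that, for $y\leq2l_1$, we have $\Psi\leq2\de_0$ if $x\geq x_1$ and $\Psi_y>0$ if $x\leq-x_1$. For $0<l\leq l_1$ and $0\leq y\leq l$, let $w_l=\Psi(x,y)-\Psi(x,2l-y)$. Suppose $w_l\leq0$ on $Q_l=[-x_1,x_1]\times[0,l]$. Then $w_l$ can be positive only for $x>x_1$, and it satisfies $\Delta w_l+c\partial_xw_l\geq0$ at such points. Lemma \ref{lem-mp}, applied to $w_l^+$ extended by zero, gives $w_l\leq0$ in the whole strip.

By Hopf's lemma, $\Psi_y>0$ on $\{y=0\}$. So $w_l\leq0$ on $Q_l$, and hence in the strip, for small $l$. Whenever $w_l\leq0$ in the strip, the strong maximum principle and Hopf's lemma give $w_l<0$ for $0\leq y<l$ and $\Psi_y(\cdot,l)>0$. Then $w_{l'}\leq0$ on $Q_{l'}$ for $l'$ near $l$. The set of $l$ for which $w_l\leq0$ is thus nonempty, open and closed in $(0,l_1]$, and the lemma follows.
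\end{proof}

\subsection{Uniform Width and Exponential Decay}

\begin{prop}\label{prop-width}
Suppose $\Psi_y\geq0$. There are $\al\in(0,\al_0]$, $C>0$ and numbers $x_Y$, defined for all large $Y$, with the following properties.
\begin{itemize}
\item[\rm(i)] For each $\ka>0$ there is $C_\ka$ such that $\Psi(x,Y)\geq1-\ka$ for $Y\geq C_\ka$ and $x\leq x_Y-C_\ka$.
\item[\rm(ii)] $\Psi(x,y)\leq Ce^{-2\al(x-x_Y)+C|y-Y|}$ for all $x$, $y$ and all large $Y$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\cK$ be the set of points $P$ such that $B(P,R_0)\subset\HH$ and $\Psi\geq1-2\de_0$ on $B(P,R_0)$. It is not empty. Let $k=2c/c_*$ and
\begin{equation*}
x_Y=\sup\{x-k|y-Y|\,:\,(x,y)\in\cK\}.
\end{equation*}
We apply Lemma \ref{lem-spreading} to $\Psi(x-ct,y)$ with $c_1=\frac{c_*}2$, $P_1=(x_1,y_1)\in\cK$ and $P_2=(x_1,Y)$. It gives $\Psi(x,Y)\geq1-\ka$ for $Y\geq R_1$ and $x\leq x_1-k(|y_1-Y|+R_1)$. Since $\Psi(\infty,Y)=0$, the number $x_Y$ is finite for large $Y$, and (i) holds.

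Let $D(x,y)=x-x_Y-k|y-Y|$, so that $D\leq(1+k)\,{\rm dist}(\cdot,\cK)$. We claim that
\begin{equation}\label{source}
f(\Psi)\leq Ce^{-\ga_1D}
\end{equation}
for some $C,\ga_1>0$ independent of $Y$.

\textbf{Case 1.} $f$ is of ignition type. Suppose $\Psi(x_0,y_0)=\theta+\eta$ with $\eta>0$. In the quadrant $\{x\leq x_0,\,y\geq y_0\}$, the function
\begin{equation*}
w=\theta+\eta-e^{-\frac c2(x-x_0+y-y_0)}-\Psi
\end{equation*}
satisfies $\Delta w+cw_x=f(\Psi)\geq0$. It is nonpositive on the horizontal side, and also on the vertical side because $\Psi_y\geq0$. By Lemma \ref{lem-mp}, applied to $w^+$ extended by zero, we have $w\leq0$.

Let $v_0=1-\de_0-\theta$, and choose $\beta_1>0$ with $f(\theta+v)\geq\beta_1v$ on $[0,v_0]$. Let $\psi$ be the principal Dirichlet eigenfunction of $-\Delta$ in $B(0,\ell)$, with $\psi(0)=1$. We fix $\ell$ so large that the eigenvalue is at most $\frac{\beta_1}2$ and $\theta+v_0\psi\geq1-2\de_0$ on $B(0,R_0)$. Set
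\begin{equation*}
t_1=\frac2{\beta_1}\ln\frac{2v_0}\eta,\qquad P=\Big(x_0-\ell,\ y_0+3\ell+ct_1+\frac2c\ln\frac2\eta\Big).
\end{equation*}
Since $w\leq0$, we have $\Psi(x-ct,y)\geq\theta+\frac\eta2$ on $[0,t_1]\times B(P,\ell)$. In this cylinder $\theta+\frac\eta2e^{\beta_1t/2}\psi(X-P)$ is a sub-solution, so it lies below $\Psi(x-ct,y)$. Taking $t=t_1$, we find $P-(ct_1,0)\in\cK$. Hence ${\rm dist}((x_0,y_0),\cK)\leq C(1+|\ln\eta|)$. As $f(\theta+\eta)\leq\Lambda\eta$, this proves \eqref{source}.

\textbf{Case 2.} $f$ is of bistable type. Let $F(s)=\int_0^sf$ and let $\theta_1\in(\theta,1)$ be the zero of $F$. We first show that there are $\theta_2\in(\theta,\theta_1)$ and $d_1$ such that
\begin{equation}\label{below-theta2}
\Psi\leq\theta_2\quad\text{where }{\rm dist}(\cdot,\cK)\geq d_1.
\end{equation}
Otherwise there are points $P_n$ with ${\rm dist}(P_n,\cK)\to\infty$ and $\liminf\Psi(P_n)\geq\theta_1$. Let $V$ be a limit of $\Psi(\cdot+P_n)$, and let $\psi(x)=V(x,\infty)$. Then $\psi''+c\psi'+f(\psi)=0$ and $\psi(0)\geq\theta_1$. The energy $H=\frac12\psi'^2+F(\psi)$ is bounded, and satisfies $H'=-c\psi'^2$ and $H(0)\geq0$. So $\psi(-\infty)$ exists and is a zero of $f$ at which $F\geq0$. It is not $0$, since then $H$ and $\psi'$ would vanish on $(-\infty,0]$. Thus $\psi(-\infty)=1$, and $V>1-\de_0$ on some ball of radius $R_0$. This contradicts ${\rm dist}(P_n,\cK)\to\infty$, and \eqref{below-theta2} follows.

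Choose $\theta_3\in(0,\theta)$ with $F(\theta_3)>F(\theta_2)$, and consider
\begin{equation*}
g''+\ell^{-1}g'+f(g)=0,\quad g(0)=\theta_3,\quad g'(0)=0.
\end{equation*}
For $\ell=\infty$, conservation of energy shows that $g$ increases until it crosses $\theta_2$ transversally. Hence, for a large finite $\ell$, it increases until it reaches $\theta_2$, say at $\ell'$. The function $\bar u=g((|X-P|-\ell)^+)$ is then a stationary super-solution in $B=B(P,\ell+\ell')\cap\HH$, with $\cB\bar u>0$ on $\partial\HH$. Suppose $D(P)\geq(1+k)(d_1+\ell+\ell')$. By \eqref{below-theta2}, $\Psi(x-ct,y)\leq\theta_2$ on $\overline B$ for all $t\leq0$. Also, $\Psi(x-ct,y)\to0$ on $\overline B$ as $t\to-\infty$. By comparison, $\Psi(P)\leq\theta_3$, so $f(\Psi(P))\leq0$. This proves \eqref{source}.

Now choose $\al\leq\al_0$ with $2\al\leq\ga_1$ and $2\al(1+k^2)\leq\frac c2$. The function
\begin{equation*}
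G=e^{-2\al(x-x_Y)}\cosh(2\al k(y-Y))
\end{equation*}
satisfies $\Delta G+cG_x\leq-c\al G$ and $\cB G>0$. Since $f$ is bounded on $[0,1]$, \eqref{source} gives $f(\Psi)\leq Ce^{-2\al D}\leq2CG$. Lemma \ref{lem-mp}, applied to $\Psi-\frac{2C}{c\al}G$, yields (ii).
\end{proof}

\section{Existence and Uniqueness of Traveling Waves}\label{sec-waves}

In this section, we prove Theorem \ref{thm-waves}. We keep $N=2$. The main step is the following result.

\begin{prop}\label{prop-normalized}
Assume {\rm(H3)}, and either $\vr=0$ or $c=c_*$. Every traveling wave $\Psi$ of speed $c\geq c_*$ with $\Psi_y\geq0$ has a normalized translate.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-waves}]
By Lemma \ref{lem-monotone} and Propositions \ref{prop-normalized} and \ref{prop-liouville}, it suffices to produce one traveling wave of each speed $c\geq c_*$. For $c=c_*$ we use Proposition \ref{prop-BG}(ii).

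Let $c>c_*$, and let $u$ solve \eqref{main-eqn} with $u=U(\ze_c)$ at $t=0$. Since $U(\ze_c)$ is a planar front, it is a super-solution of the Dirichlet problem. Hence $u(t,x+ct,y)$ decreases in $t$ to a function $\Phi$ such that $\Phi(x-ct,y)$ solves \eqref{main-eqn} and lies below $U(\ze_c)$. In particular, $\Phi(\infty,\cdot)=0$.

Consider $u^-_s$ with $\al=\al_0$, $Y=\infty$ and $-s$ large. As $|a^--1|\leq Cm^-$, the quantity $|a^--1|Z(\nu m^-)$ is bounded. So \eqref{remove-a} gives $u^-_s\leq u$ at $t=0$. Next, the initial data tend to $1$ locally uniformly under translations to the left. Hence $\liminf_{x\to-\infty}u(t,x,R)\geq\vp(R)$ uniformly for $t\in[0,S]$. By \eqref{far} and \eqref{below-phi}, it follows that $u^-_s\leq u$ on $\{0\leq t\leq S,\,y=R\}$ if $-s$ is large. Lemma \ref{lem-tilted}(ii) now gives $\Phi(x-ct,y)\geq u^-_s$ for $y\geq R$. By \eqref{sub-bounds} and Lemma \ref{lem-entire}, every limit of $\Phi(\cdot+x_n,\cdot)$ with $x_n\to-\infty$ equals $\vp$. Thus $\Phi$ is a traveling wave.
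\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-normalized}]
We use the functions $u^\pm_s$ with $\al$ from Proposition \ref{prop-width}. All functions are evaluated at $t=0$. The proof has three steps.

\textbf{Step 1.} We claim that the following holds for $L<Y<\infty$ and $s\in\R$.
\begin{itemize}
\item[(a)] If $\Psi<u^+_{s'}$ on $\{y=Y\}$ for all $s'\geq s$, then $\Psi\leq u^+_s$ for $0\leq y\leq Y$.
\item[(b)] If $\Psi>u^-_{s'}$ on $\{y=Y\}$ for all $s'\leq s$, then $\Psi\geq u^-_s$ for $R\leq y\leq Y$.
\end{itemize}

For (a), Proposition \ref{prop-width}(ii) and \eqref{far} give $x_1$ such that $\Psi<u^+_{s'}$ for $|x|\geq x_1$, $y\leq Y$ and all $s'\geq s$. For large $s'$, the same holds in $[-x_1,x_1]\times[0,Y]$. If (a) failed, then decreasing $s'$ would produce a first contact in this rectangle. The contact point is not interior since $\cN u^+_{s'}>0$, and it is not on $\{y=0\}$ since $\cB u^+_{s'}>0$. By hypothesis, it is not on $\{y=Y\}$. This proves (a).

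For (b), we use \eqref{far} as $x\to\infty$ and \eqref{below-phi} as $x\to-\infty$, and reduce to a rectangle in the same way. We then increase $s'$ from $-\infty$. A first contact on $\{y=R\}$ is excluded by Lemma \ref{lem-tilted}(i), and the other possibilities are excluded as before.

\textbf{Step 2.} Fix one value of $\ep$, and let $s_Y=x_Y\cos\vt-h_c(Y)$. On $\{y=Y\}$ we have $\nu m^\pm\geq\ep q$ and
\begin{equation*}
\ze^\pm_s=(x-x_Y)\cos\vt+s_Y-s+O(1),
\end{equation*}
uniformly in $Y$. Let $M$ be a large constant and let $Y$ be large. If $s\geq s_Y+M$, then at each point of $\{y=Y\}$ either $u^+_s>1$ by \eqref{far}, or $x-x_Y$ is so large that $\Psi\leq Ce^{-2\al(x-x_Y)}<\ep q\Ga(\ze^+_s)$. If $s\leq s_Y-M$, then either $u^-_s<0$, or $x_Y-x$ is so large that $\Psi\geq1-\frac{\ep q}4>u^-_s$. By Step 1,
\begin{equation*}
\Psi\leq u^+_{s_Y+M}\ \text{ for }0\leq y\leq Y,\qquad\Psi\geq u^-_{s_Y-M}\ \text{ for }R\leq y\leq Y.
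\end{equation*}
If $s_Y\to-\infty$ along a sequence $Y\to\infty$, these bounds give $\Psi(\cdot,R)=0$. If $s_Y\to\infty$, they give $\Psi(\cdot,R)\geq1-2\de_0$. Both are impossible, so $s_Y$ stays bounded. Letting $Y\to\infty$ along a sequence, we obtain the same bounds with $Y=\infty$ and finite shifts. Together with Definition \ref{def-wave}, they show that $\Psi$ satisfies \eqref{N1}.

\textbf{Step 3.} By \eqref{N1} and Lemma \ref{lem-BH}, there are $Y_n\to\infty$ and $s_0\in\R$ such that $\Psi-U(\ze_c-s_0)\to0$ on $\{y=Y_n\}$, uniformly for bounded $\ze_c$. On these lines, both functions are $O(e^{-2\al\ze_c})$ for $\ze_c\geq0$, because $s_{Y_n}$ is bounded. Both are close to $1$ when $-\ze_c$ and $n$ are large. Therefore
\begin{equation}\label{on-line}
\lim_{n\to\infty}\,\sup_{y=Y_n}\frac{|\Psi-U(\ze_c-s_0)|}{\Ga(\ze_c-s_0)}=0.
\end{equation}

Now let $\ep$ be arbitrarily small and take $Y=Y_n$ with $n$ large. On $\{y=Y_n\}$, we have $h^\pm-h_c=\mp\ep+o(1)$, $|a^\pm-1|\leq C\ep^2$ and $Z(\nu m^\pm)\leq Z(\ep q)\leq C|\ln\ep|$. So \eqref{remove-a} applies with $d=\ep$, and on this line
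\begin{alignat*}{2}
u^+_s&\geq U(\ze_c-s_0)+\tfrac12\ep q\Ga(\ze_c-s_0)&\quad&\text{for }s\geq s_0+3\ep,\\
u^-_s&\leq U(\ze_c-s_0)-\tfrac12\ep q\Ga(\ze^-_s)&\quad&\text{for }s\leq s_0-3\ep.
\end{alignat*}
Recall that $u^-_s<0$ unless $\ze^-_s\leq Z(\ep q)$. By \eqref{on-line}, the hypotheses of (a) and (b) hold for large $n$, with $s=s_0+3\ep$ and $s=s_0-3\ep$ respectively. Letting $n\to\infty$, we get
\begin{equation*}
u^-_{s_0-3\ep}\leq\Psi\leq u^+_{s_0+3\ep}\quad\text{for }y\geq R,
\end{equation*}
with $Y=\infty$. As $y\to\infty$, we have $a^\pm\to1$, $m^\pm\to0$ and $h^\pm-h_c\to0$. Hence
\begin{equation*}
\limsup_{y\to\infty}\sup_{x\in\R}|\Psi-U(\ze_c-s_0)|\leq3\ep\|U'\|_\infty.
\end{equation*}
Since $\ep$ is arbitrary, $\Psi(\cdot+s_0/\cos\vt,\cdot)$ is normalized.
\end{proof}

\section{Large Time Behavior of Invading Solutions}\label{sec-cauchy}

In this section, we prove Theorems \ref{thm-location} and \ref{thm-convergence}. Here $N\geq2$ and $\vr\geq0$ are arbitrary. Given $\al$, we fix $\ep$ and use the objects $h^\pm$, $a^\pm$, $m^\pm$, $R$, $S$ and $L$ of Section \ref{sec-barriers}, with $c=c_*$ and $Y=\infty$. Recall that $\la=\frac{c_*}2$.

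\subsection{Expanding Super-Solutions and Sub-Solutions}

We identify a function of $(x,y)\in\overline\HH$ with a function of $(x,\mathbf y)\in\R^{N-1}\times\R^3$ through $y=|\mathbf y|$. The Laplacian of $\R^{N+2}$ then acts as $\Delta+\frac2y\partial_y$, and functions on $\Sp_+$ become functions on $\Sp^{N+1}$. Let $\cP_\varsigma$ be the heat semigroup of $\Sp^{N+1}$, which preserves this class of functions. For $0<\varsigma\leq c_*^{-2}$, we use two classical facts: $\|\partial_\varsigma^i\nabla^j\cP_\varsigma g\|_\infty\leq C\varsigma^{-i-j/2}\|g\|_\infty$, and the kernel of $\cP_\varsigma$ is bounded by
\begin{equation}\label{kernel}
C\varsigma^{-\frac{N+1}2}\exp\big(-{\rm dist}^2/(5\varsigma)\big).
\end{equation}
Let $\Theta:\R\to[0,1]$ be smooth, with $\Theta=0$ on $(-\infty,\frac{c_*}4]$ and $\Theta=1$ on $[\frac{c_*}2,\infty)$.

Let $t_0,T_0\geq1$, $T=t_0+T_0$ and $\ka\in[0,\frac\de4]$, and let $\si$ be a bounded Borel function on $\Sp_+$. For $t\geq T$, write $\tau=t-t_0$ and $r=|X|$, and define
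\begin{gather*}
\varsigma(t)=\frac1{c_*^2}\Big(\frac1{t_0}-\frac1t\Big),\qquad\mu(t)=\tau^{-9/8}+\ka e^{-\de(t-T)/2},\\
\chi(t,X)=\frac{\Theta(r/t)}\la\ln\big(\cP_{\varsigma(t)}e^{\la\si}\big)(X/r),\\
\ze^\pm=\langle X\rangle-\xi(t)-h^\pm(y)-\chi\mp\int_T^t\mu,\\
a=1+\Theta(r/t)\big(|\nabla\ze^\pm|^{-1}-1\big),\qquad m=m^\pm(y)+\mu(t).
\end{gather*}

\begin{lem}\label{lem-expanding}
Let $A>0$ and $|\si|\leq A$. If $T_0$ is large, depending on $A$ but not on $t_0$, $\ka$ or $\si$, then $(\ze^\pm,a,m)$ satisfies \eqref{B1} and \eqref{B2} for $t\geq T$. The resulting $u^+$ satisfies $\cB u^+>0$, and $u^-$ is tilted at every $(t,P)$ with $t\geq T+S$. Moreover, $|a-a^\pm(y)|\leq C/\tau$ for $\frac12c_*t\leq r\leq2c_*t$, with $C$ independent of $T_0$ and $t_0$.
\end{lem}
\begin{proof}
Constants may depend on $A$ and $\ep$. We write $h=h^\pm$ and $\ze=\ze^\pm$. For $r\geq\frac14c_*t$ we have $r^2\varsigma\geq\frac\tau{16}$. Also, $\dot\varsigma/\varsigma\leq\frac1\tau$ and $\tau\leq t$. Hence
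\begin{equation}\label{chi-bounds}
|\partial_t^i\nabla^j\chi|\leq C\tau^{-i-j/2},\qquad|\partial_t^i\nabla^j(\chi_y/y)|\leq C\tau^{-1-i-j/2}.
\end{equation}
The second bound follows from the first, since $\chi$ is smooth and even in $y$, so that $\chi_y/y=\int_0^1\chi_{yy}(t,x,ly)\,dl$. By \eqref{chi-bounds} and Lemma \ref{lem-phase}, \eqref{B1} holds for large $T_0$. On $\partial\HH$ we have $|\ze_y|=|h'(0)|\leq\de$, as required for $\cB u^+>0$. We verify \eqref{B2} in two cases.

\textbf{Case 1.} $r\notin[\frac12c_*t,2c_*t]$. Here $|\ze|\geq\frac14c_*t$, so $m\langle\ze\rangle^2\geq t^{7/8}/C$. All other quantities in \eqref{B2} are bounded. Hence \eqref{B2} holds for large $T_0$.

\textbf{Case 2.} $r\in[\frac12c_*t,2c_*t]$. Here $a=|\nabla\ze|^{-1}$ and $X\cdot\nabla\chi=0$. The heat equation for $e^{\la\chi}$ reads
\begin{equation}\label{chi-eqn}
\chi_t=\frac{r^2}{c_*^2t^2}\mathcal D\chi,\quad\text{where }\mathcal D\chi=\Delta\chi+\frac2y\chi_y+\la|\nabla\chi|^2=O(\tau^{-1}).
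\end{equation}
Let $\cE=\tau^{-3/2}+(1+y)^{-1/2}\tau^{-1}$. Since $m\geq\tau^{-9/8}$ and
\begin{equation*}
m\geq(m^\pm)^{1/5}\mu^{4/5}\geq(1+y)^{-1/2}\tau^{-9/10}/C,
\end{equation*}
we have
\begin{equation}\label{error}
\cE\leq CT_0^{-1/10}m.
\end{equation}
We compute $|\nabla\ze|^2=1+h'^2+b$, where
\begin{equation*}
b=|\nabla\chi|^2+2yh'\Big(\frac{\chi_y}y-\frac1{\langle X\rangle}\Big)-\frac1{\langle X\rangle^2}.
\end{equation*}
By the definition of $W^\pm$, the functions $h'$ and $\la yh'-1$, together with their first two derivatives, are $O((1+y)^{-1/2})$. It follows from \eqref{chi-bounds} that $b=O(\tau^{-1})$, and that $b_t$, $\nabla b$ and $\Delta b$ are $O(\cE)$. As $a=(1+h'^2+b)^{-1/2}$ and $a^\pm=(1+h'^2)^{-1/2}$, we obtain
\begin{equation*}
|a-a^\pm|\leq C/\tau,\qquad|a_t|+|\nabla a|+|\Delta a|\leq\tfrac\de4m^\pm+C\cE.
\end{equation*}
By \eqref{error}, this gives the first inequality in \eqref{B2}. Similarly,
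\begin{equation*}
\begin{split}
c_*|\nabla\ze|&=c_*\sqrt{1+h'^2}+\la b+O(\cE)\\
&=c_*\sqrt{1+h'^2}+\la|\nabla\chi|^2+\frac2y\chi_y-\frac2r+O(\cE).
\end{split}
\end{equation*}
Since $\Delta\langle X\rangle=\frac{N-1}r+O(\cE)$, equation \eqref{chi-eqn} leads to
\begin{equation*}
\cH\ze=\cG[h]\mp\mu+(N+1)\Big(\frac1{c_*t}-\frac1r\Big)+\Big(1-\frac{r^2}{c_*^2t^2}\Big)\mathcal D\chi+O(\cE).
\end{equation*}
We have $|r-c_*t|\leq|\ze|+C\ln t$, so the third and fourth terms are $O(\langle\ze\rangle\tau^{-3/2})$. By Lemma \ref{lem-phase}, $\mp\cH\ze\geq m-C\langle\ze\rangle\cE$. With \eqref{error}, this gives the second inequality in \eqref{B2}.

It remains to check that $u^-$ is tilted. Let $P=(x_P,R)$, $t\geq T+S$, and $X\in B(P,L-R)$ with $y\geq R$. If $|P|\leq\frac12c_*t$, then $\ze^-(t-S,X)\leq-Z_0$ for large $T_0$. Otherwise, let $e=x_P/|x_P|$. Using \eqref{chi-bounds} and $\mu>0$, we find
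\begin{equation*}
\ze^-(t-S,X)-\ze^-(t,P)\leq c_*S+e\cdot(x-x_P)-p_1(y-R)+CT_0^{-1/2},
\end{equation*}
which is the required inequality for large $T_0$.
\end{proof}

\subsection{Location of the Front}

From now on, $u$ is an invading solution.

\begin{lem}\label{lem-trapping}
There are $C,A_0>0$ such that the following hold for $t\geq1$.
\begin{itemize}
\item[\rm(i)] $u\leq Ce^{-\al_0\ze_*}$.
\item[\rm(ii)] As $\ze_*\to-\infty$, we have $\liminf(u-\vp)\geq0$ uniformly. Under {\rm(H3)}, we have $u-\vp_\vr\to0$ uniformly.
\item[\rm(iii)] Let $\ze_*(t_n,X_n)$ be bounded and $y_n\to\infty$. Along a subsequence, there is $s\in[-A_0,A_0]$ such that $u-U(\ze_*-s)\to0$ uniformly within any fixed distance of $(t_n,X_n)$.
\end{itemize}
\end{lem}
\begin{proof}
We apply Lemma \ref{lem-expanding} with $\al=\al_0$, $\si=0$, $\ka=0$ and $t_0=1$. By \eqref{far}, $u^+(t_1,\cdot)>1$ on the support of $u(0,\cdot)$ for some large $t_1$. Hence $u(t,\cdot)\leq u^+(t+t_1,\cdot)$ for $t\geq0$.

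For $t\in[T,T+S]$, the set $\{u^-\geq0\}$ is bounded. Since $u$ is invading, \eqref{below-phi} gives $t_2$ such that $u^-(t,\cdot)\leq u(t+t_2,\cdot)$ on $\{y\geq R\}$ for these $t$. By Lemma \ref{lem-tilted}(ii), this inequality holds for all $t\geq T$.

After these time shifts, $\ze^\pm$ differ from $\ze_*$ by a bounded amount. This gives (i). Note that $m\to0$ as $t,y\to\infty$. So (ii) is immediate along sequences on which $y\to\infty$. Along sequences on which $y$ is bounded, it follows by applying Lemma \ref{lem-entire} to a limit of translates of $u$.

In the situation of (iii), we have $t_n\to\infty$, and we may assume $X_n/|X_n|\to\om$. Then $\ze_*(t+t_n,X+X_n)-\ze_*(t_n,X_n)\to\om\cdot X-c_*t$ locally uniformly. By (i), (ii) and Lemma \ref{lem-BH}, the translates of $u$ converge to a planar front. The same two estimates bound its shift independently of the sequence.
\end{proof}

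For large $t$ and $\om\in\Sp_+$, there is a unique point $X(t,\om)$ on the ray $\R_+\om$ at which $\ze_*=0$, and $|X(t,\om)|\sim c_*t$. For $\om_N>0$, define $\si_t(\om)$ by
\begin{equation*}
u(t,X(t,\om))=U(-\si_t(\om)).
\end{equation*}
Let $A_1=A_0+1$. By Lemma \ref{lem-trapping}(iii), we have $|\si_t(\om)|\leq A_1$ if $t\om_N$ is large. Moreover, for each fixed $K$, the following limits hold uniformly as $t\om_N\to\infty$:
\begin{alignat}{2}
\si_t(\om')-\si_t(\om)&\to0&\quad&\text{for }|\om'-\om|\leq K/t,\label{slow}\\
u(t,X)-U(\ze_*(t,X)-\si_t(\om))&\to0&\quad&\text{for }X\in\R_+\om,\ |\ze_*(t,X)|\leq K.\label{planar}
\end{alignat}

\begin{prop}\label{prop-shift}
There is a continuous function $\si_\infty$ on $\Sp_+$ such that $\si_t(\om)-\si_\infty(\om)\to0$ uniformly as $t\om_N\to\infty$.
\end{prop}
\begin{proof}
We use Lemma \ref{lem-expanding} with $\al=\frac{\al_0}2$ and an arbitrary $\ka\in(0,\frac\de4]$. The numbers $\nu$, $\de$, $\ep$, $R$ and $S$ do not depend on $\ka$.

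\textbf{Step 1.} We choose the parameters. Let $q_0=\nu\ka e^{-\de S/2}$, so that $\nu m\geq q_0$ for $t\in[T,T+S]$. By Lemma \ref{lem-trapping}, there is $K\geq Z(q_0)$ such that
\begin{equation}\label{choice-K}
u\leq q_0\Ga(\ze_*+A_1+1)\ \text{ if }\ze_*\geq K,\qquad u\geq\vp-\tfrac14q_0\ \text{ if }\ze_*\leq-K.
\end{equation}
Let $A=A_1+2K+2$ and $q_1=q_0\Ga(K+A_1+1)$. Fix $T_0$ as in Lemma \ref{lem-expanding}, so large that $8T_0^{-1/8}\leq\ka$ and
\begin{equation}\label{choice-T0}
\sup_{z\in\R}|U(az)-U(a^\pm z)|\leq\tfrac12q_1\quad\text{for }\tfrac12c_*t\leq r\leq2c_*t.
\end{equation}
The remaining parameter is $T=t_0+T_0$. In Steps 1 and 2, $o(1)$ refers to $T\to\infty$.

Let $\Sigma=\{\om\in\Sp_+\,|\,\om_N<T^{-3/4}\}$. Set $\si^\pm=\pm A$ on $\Sigma$ and $\si^\pm=\si_T$ elsewhere. We build $\chi^\pm$, $\ze^\pm$ and $u^\pm$ from $\si^\pm$. For large $T$, we have $\chi^+\geq-A_1$ and $\chi^-\leq A_1$. By \eqref{h-order},
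\begin{equation}\label{zeta-order}
\ze^+\leq\ze_*-\chi^++\langle X\rangle^{-1},\qquad\ze^-\geq\ze_*-\chi^-\ \text{ for }y\geq R.
\end{equation}
Call $X$ \textit{low} if $\om=X/|X|$ satisfies $\om_N\leq\frac12T^{-3/4}$, and \textit{high} otherwise. For $t\in[T,T+S]$ we have $\varsigma(t)=O(T^{-2})$. By \eqref{kernel}, the kernel of $\cP_{\varsigma(t)}$ is then concentrated at distance $O(1/T)$. Hence, on sets where $\ze_*$ is bounded, \eqref{slow} gives
\begin{alignat}{2}
&\chi^\pm=\pm A+o(1)&\quad&\text{at low points, for }t\in[T,T+S],\label{low}\\
&\chi^--o(1)\leq\si_T(\om)\leq\chi^++o(1)&\quad&\text{at high points, for }t=T.\label{high}
\end{alignat}

\textbf{Step 2.} We show that, for large $T$,
\begin{equation}\label{squeeze}
u^-\leq u\leq u^+\quad\text{for }t\geq T,\ y\geq R.
\end{equation}

Consider the upper bound at $t=T$, in all of $\HH$. If $\ze_*\geq K$, it follows from \eqref{choice-K} and \eqref{zeta-order}. If $\ze^+\leq-K$, it follows from \eqref{far}. At the remaining points, $-K-A_1-1<\ze_*<K$. These points are high, because \eqref{low} would give $\ze^+\leq-K$. In particular, $a^+(y)=1+o(1)$ there. By \eqref{choice-T0}, \eqref{zeta-order}, \eqref{high} and \eqref{planar},
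\begin{equation*}
u^+\geq U(\ze_*-\si_T(\om))-\tfrac12q_1+q_1-o(1)\geq u.
\end{equation*}
The comparison principle now gives $u\leq u^+$ for $t\geq T$.

Consider the lower bound for $t\in[T,T+S]$ and $y\geq R$. If $\ze_*\leq-K$, it follows from \eqref{below-phi} and \eqref{choice-K}. If $\ze^-\geq K$, it follows from \eqref{far}. At the remaining points, $-K<\ze_*<K+A_1$, and by \eqref{low} these points are high. So none of them lies on $\{y=R\}$. At those with $t=T$, we find as before
\begin{equation*}
u^-\leq U(\ze_*-\si_T(\om))+\tfrac12q_1-q_1+o(1)\leq u.
\end{equation*}
Lemma \ref{lem-tilted}(ii) gives the lower bound in \eqref{squeeze}.

\textbf{Step 3.} Let $\varsigma_\infty=(c_*^2t_0)^{-1}$ and $\chi^\pm_\infty=\frac1\la\ln\cP_{\varsigma_\infty}e^{\la\si^\pm}$. These functions are continuous on $\Sp_+$. In $\Sp^{N+1}$, the set $\Sigma$ is a tube of radius $O(T^{-3/4})$ around a great sphere of codimension three. Since $\si^+=\si^-$ outside $\Sigma$, \eqref{kernel} yields
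\begin{equation*}
0\leq\chi^+_\infty-\chi^-_\infty\leq C\cP_{\varsigma_\infty}\mathbf 1_\Sigma\leq C\big(T^{-3/4}\varsigma_\infty^{-1/2}\big)^3\leq CT^{-3/4}.
\end{equation*}
Fix $T$ so large that the right side is at most $\ka$ and \eqref{squeeze} holds.

We evaluate \eqref{squeeze} at $X(t,\om)$ and let $t\om_N\to\infty$. Then $a\to1$, $m\to0$, $h^\pm-h_{c_*}\to0$ and $\chi^\pm-\chi^\pm_\infty(\om)\to0$, uniformly. Since $\int_T^\infty\mu\leq\ka+2\ka/\de$, we conclude that
\begin{equation*}
\limsup_{t\om_N\to\infty}|\si_t(\om)-\chi^+_\infty(\om)|\leq2\ka(1+\de^{-1}).
\end{equation*}
Consequently, as $\ka\to0$, the continuous functions $\chi^+_\infty$ are uniformly Cauchy on $\{\om_N>0\}$, and hence on $\Sp_+$. Their limit $\si_\infty$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-location}]
Part (i) is contained in Lemma \ref{lem-trapping}. For (ii), take a sequence $(t_n,X_n)$ with $y_n\to\infty$. If $|\ze_*(t_n,X_n)|\to\infty$, the difference in question tends to $0$ by (i). If $\ze_*(t_n,X_n)$ is bounded, then $t_ny_n/|X_n|\to\infty$, and we apply \eqref{planar} and Proposition \ref{prop-shift}.
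\end{proof}

\subsection{Convergence to the Traveling Wave}

\begin{proof}[Proof of Theorem \ref{thm-convergence}]
Let $u$ be an invading solution. Let $t_n\to\infty$, and let $e_n\to e$ be unit vectors in $\R^{N-1}$. Consider a limit
\begin{equation}\label{limit-front}
v(t,x,y)=\lim_{n\to\infty}u\big(t+t_n,\ x+(\xi(t_n)+\si_\infty(e,0))e_n,\ y\big).
\end{equation}
Under the same translations, $\ze_*-\si_\infty(X/|X|)$ converges locally uniformly to $e\cdot x-c_*t-h_{c_*}(y)$. Here we use the continuity of $\si_\infty$ up to the boundary of $\Sp_+$. By Lemma \ref{lem-trapping}, $v$ satisfies \eqref{N1} with $c=c_*$. By Theorem \ref{thm-location}(ii), it satisfies \eqref{N2}. Proposition \ref{prop-liouville} shows that $v=\Phi_{c_*}(e\cdot x-c_*t,y)$, where $\Phi_{c_*}$ is the only normalized traveling wave of speed $c_*$. Since invading solutions exist, so does $\Phi_{c_*}$. The assertion on waves which are nondecreasing in $y$ follows from Proposition \ref{prop-normalized}.

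To prove \eqref{convergence}, take $t_n\to\infty$ and $X_n=(x_n,y_n)\in\HH$, and pass to a subsequence. If $|\ze_*(t_n,X_n)|\to\infty$, the difference in \eqref{convergence} tends to $0$ by Lemma \ref{lem-trapping} and by \eqref{N1} for $\Phi_{c_*}$. If $y_n\to\infty$, it tends to $0$ by Theorem \ref{thm-location}(ii) and \eqref{normalization}. In the remaining case, $y_n$ and $|x_n|-\xi(t_n)$ are bounded, and $|X_n|-|x_n|\to0$. The conclusion then follows from \eqref{limit-front} with $e_n=x_n/|x_n|$.
\end{proof}

\end{document}
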